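# Exact hypotheses and unmarked models for Cartesian fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a set $S$ of maps of simplicial spaces, Rasekh constructed a model structure for fibrations with $S$-local values. CoCartesian and Segal coCartesian fibrations are special cases. We find necessary and sufficient conditions on $S$ for his structure theorems. We replace his invariance theorem by a classification of all maps of bases that induce Quillen equivalences. We also examine the belief, which motivated his construction, that unmarked simplicial sets cannot model coCartesian fibrations. This is true over $\Delta^n$ for $n\ge1$, whatever the cofibrations. It becomes false after any base is replaced by a suitable equivalent one.

## 1. Introduction

We treat covariant fibrations. The Cartesian statements are dual.

### Setting

Let $\mathcal S$ be the ∞-category of spaces and $\mathcal E=\mathrm{Fun}(\Delta^{op},\mathcal S)$. Spaces are regarded as constant objects of $\mathcal E$. Write $|A|$ for the realization of a simplicial space $A$, and $F(n)$ for the representable simplicial spaces. Let $\mathcal C_X$ be the ∞-category presented by $X$ in the complete Segal space (CSS) model structure.

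Fix a set $S$ of monomorphisms of simplicial spaces. Let $\mathcal V\subset\mathcal E$ be the full subcategory of $S$-local objects.

A bisimplicial space $Y=(Y_{kn})$ has a value direction $k$ and a base direction $n$. Put $\mathrm{Val}(Y)=Y_{\bullet0}$, and let $\mathrm{Diag}(Y)_k$ be the diagonal of $Y_{k\bullet}$. A simplicial space $X$ used as a base is embedded by $X_{kn}=X_n$. A simplicial space $A$ used as a value is embedded by $\underline A_{kn}=A_k$.

A *Reedy left fibration* is a Reedy fibration $L\to X$ of bisimplicial spaces such that each $L_{k\bullet}\to X$ is a left fibration. Its fibre at a vertex $x$ is $L_x=\mathrm{Val}(L)\times_{X_0}\{x\}$. These are the fibrant objects of a model structure $M(X)$ on bisimplicial spaces over $X$, whose cofibrations are the monomorphisms [R, 3.3].

Rasekh's model structure $M_S(X)$ is the left Bousfield localization of $M(X)$ at all maps $\underline A\to\underline B\to X$ with $A\to B$ in $S$ [R, 4.5]. We write $M_S^{\mathrm{fib}}(X)$ for the localization at only those maps for which $\underline B\to X$ is constant.

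### Previously known results

Rasekh uses three conditions on $S$.

- **(D)** $|B|\simeq *$ for all $A\to B$ in $S$.
- **(C)** $|A|\simeq|B|\simeq *$ for all $A\to B$ in $S$.
- **(P)** $f\times W$ is an $S$-local equivalence for all $f\in S$ and $W\in\mathcal E$.

His main results are the following statements, each quantified over all bases. Numbering refers to the arXiv version of [R].

- **(Fib)** A Reedy left fibration is fibrant in $M_S(X)$ if and only if its fibres are $S$-local. This is proved under (D) [R, 4.15].
- **(Tot)** The fibres of a Reedy left fibration $L$ are $S$-local if and only if $\mathrm{Val}(L)$ is $S$-local. This is proved under (C) [R, 4.16].
- **(Rec)** A map $Y\to Z$ is a weak equivalence in $M_S(X)$ if and only if every $\mathrm{Diag}(Y\times_XR^x)\to\mathrm{Diag}(Z\times_XR^x)$ is an $S$-local equivalence. Here $R^x\to X$ is a contravariant fibrant replacement of the vertex $x$. The proof uses (C) [R, 4.19, 4.20].
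- **(Inv)** Every CSS equivalence $X\to Y$ induces a Quillen equivalence between $M_S(X)$ and $M_S(Y)$. This is stated for all $S$ [R, 4.21].
- **(Exp)** For every Reedy right fibration $R\to X$, the endofunctor $-\times_XR$ of $M_S(X)$ is left Quillen. This is proved under (C) and (P) [R, 4.22].

The coCartesian case, related to work of Boavida de Brito [BdB], is compared with Lurie's marked model in [R2]. That paper also reduces the model from trisimplicial to bisimplicial sets. The theory is extended to higher-categorical bases in [R3], which proves invariance under Dwyer–Kan equivalences. Nuiten [N] proves straightening in all categorical dimensions.

For space-valued fibrations an exact invariance theorem is known. Call a functor a *Morita equivalence* if it is fully faithful and every object of the target is a retract of an object in the image. These are precisely the maps inducing Quillen equivalences of covariant model structures [CG, Corollary 3.5], a result going back to Dwyer and Kan [DK].

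### New results

For $f:A\to B$ in $S$, let $Q_f=\operatorname{coeq}(B_1\rightrightarrows B_0)$ be the strict colimit of $B$. A map $\underline B\to X$ is the same as a map of simplicial sets $Q_f\to X_0$. For a vertex $q$ of $Q_f$, let
$$f^q:A^q\to B^q$$
be the induced map of levelwise homotopy fibres over $q$. Note that $B^q$ is nonempty. We introduce two conditions.

- **(F)** Every $S$-local object is $f^q$-local, for all $f\in S$ and all $q$.
- **(F°)** Every nonempty $S$-local object is $f^q$-local, for all $f\in S$ and all $q$.

They agree when all the $Q_f$ are connected. Passing from a map to its fibres is an idea borrowed from the theory of modalities [ABFJ].

**Theorem A.** For every $S$:

1. (Fib) ⇔ (Rec) ⇔ (F). These hold if and only if $M_S(X)=M_S^{\mathrm{fib}}(X)$ for all $X$.
2. (Inv) ⇔ (F°).
3. (Exp) holds if and only if (F) and (P) hold.
4. (Tot) holds if and only if $S$ has the same local objects as some set satisfying (C).

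Condition (F) is strictly weaker than (D). Some hypothesis is needed: Example 3.2 shows that (Rec) and (Inv) fail for general $S$. The applications in [R, §5] are unaffected.

**Theorem B.** Suppose some $S$-local object is neither empty nor terminal. A map $g:X\to Y$ induces a Quillen equivalence between $M_S^{\mathrm{fib}}(X)$ and $M_S^{\mathrm{fib}}(Y)$ if and only if both of the following hold.

1. For all $x,x'$, all $W\in\mathcal V$ and all $k$, the map $\mathrm{Map}_{\mathcal C_X}(x,x')\to\mathrm{Map}_{\mathcal C_Y}(gx,gx')$ induces an equivalence on $\mathrm{Map}(-,W_k)$.
2. Every object of $\mathcal C_Y$ is a retract of an object in the image of $g$.

If $\mathcal V=\{\emptyset,*\}$, the condition is instead that $g$ induce an isomorphism of poset reflections. If $\mathcal V=\{*\}$, there is no condition.

Under (F), this classifies the base-change Quillen equivalences for $M_S$ itself. For coCartesian and Segal coCartesian fibrations they come exactly from the Morita equivalences. For other $S$ the class can be larger. Theorem 4.2 gives the corresponding exact form of the invariance theorem of [R3] over $(\infty,n+1)$-categories.

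The introduction of [R] records the widely held belief that no appropriate model structure for coCartesian fibrations exists on unmarked simplicial sets. We use a broad reading of "appropriate".

**Definition.** An *unmarked model* over a simplicial set $B$ consists of a model structure $\mathcal N$ on $\mathrm{sSet}_{/B}$ and an equivalence of homotopy categories
$$\Theta:\mathrm{Ho}(\mathcal N)\simeq h\mathrm{Fun}(B,\mathrm{Cat}_\infty).$$
For each vertex $b$, we require the fibre functor $Y\mapsto Y_b$ to be right Quillen to the Joyal model structure, with derived functor isomorphic to $\mathrm{ev}_b\circ\Theta$. Neither the cofibrations nor the fibrant objects are prescribed.

**Theorem C.**

1. For $n\ge1$ there is no unmarked model over $\Delta^n$.
2. There is a contractible Kan complex $T$ with one vertex such that, for every simplicial set $X$, there is an unmarked model over $X\times T$. It is combinatorial and its cofibrations are the monomorphisms. It is Quillen equivalent, naturally in $X$, to Lurie's coCartesian model structure over $X$.

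So one simplicial direction suffices, in place of three in [R] and two in [R2], provided the base is replaced by an equivalent one with the same vertices. In general that replacement cannot be avoided.

## 2. What the model structures present

We use two known facts about left fibrations of simplicial spaces.

**(K1)** The covariant model structure over $X$ presents $\mathrm{Fun}(\mathcal C_X,\mathcal S)$, and pullback corresponds to restriction. This is straightening for left fibrations [HTT, 2.2.1.2], [KV], [BdB], combined with CSS invariance of the covariant structure [R1].

**(K2)** If $Y\to\hat Y$ is a covariant fibrant replacement over $X$, then both maps
$$Y\times_XR^x\to\hat Y\times_XR^x\leftarrow\hat Y\times_X\{x\}$$
are diagonal equivalences [R1].

**Lemma 2.1.**

(a) $M(X)$ presents $\mathrm{Fun}(\mathcal C_X,\mathcal E)$. The functor corresponding to $Y$ has value $\mathrm{Diag}(Y\times_XR^x)$ at $x$. For fibrant $Y$, this value is the fibre $Y_x$.

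(b) $M_S^{\mathrm{fib}}(X)$ presents $\mathrm{Fun}(\mathcal C_X,\mathcal V)$. Its fibrant objects and weak equivalences are those described in (Fib) and (Rec).

(c) $M_S(X)$ presents the full subcategory $\mathrm{Loc}_S(X)\subset\mathrm{Fun}(\mathcal C_X,\mathcal V)$ of functors $G$ for which
$$\theta(f,\varphi,G):\ \lim_{q\in Q_f}\mathrm{Map}(B^q,G(\varphi q))\longrightarrow\lim_{q\in Q_f}\mathrm{Map}(A^q,G(\varphi q))$$
is an equivalence for all $f\in S$ and all $\varphi:Q_f\to X_0$. The limits are over the ∞-groupoid presented by $Q_f$.

In all three cases, base change is a Quillen adjunction whose derived right adjoint is restriction.

*Proof.* (a) By [R, 3.3], $M(X)$ is the Reedy structure on simplicial objects in the covariant model category. Apply (K1) and (K2) levelwise.

(b) For the constant map at $x$ we have $\mathrm{Map}_{/X}(\underline B,L)=\mathrm{Map}(B,L_x)$. So the local functors are those with values in $\mathcal V$. The reflection onto them is computed pointwise, and (a) then identifies the weak equivalences.

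(c) Let $L$ be a Reedy left fibration corresponding to $G$, and put $Q=Q_f$. Then
$$\mathrm{Map}_{/X}(\underline B,L)=\mathrm{Map}_{/Q}(B,\ Q\times_{X_0}\mathrm{Val}(L)),$$
and likewise for $A$. The map $\mathrm{Val}(L)\to X_0$ is a Reedy fibration, and the Reedy structure is right proper. So these are mapping spaces in $\mathcal E_{/Q}\simeq\mathrm{Fun}(Q,\mathcal E)$, which gives the formula. Constant maps $\varphi$ force $G$ to take values in $\mathcal V$.

Finally, $g_!$ takes localizing maps to localizing maps, so the last assertion follows from (K1). ∎

## 3. Proof of Theorem A

We use the following test functor. Fix $f\in S$, a vertex $q\in Q_f$ and $W\in\mathcal V$. Let $X$ be homotopically constant, with a weak equivalence $\varphi:Q_f\to X_0$, so that $\mathcal C_X\simeq Q_f$. Let $q_*W$ be the right Kan extension of $W$ along $\{q\}\to\mathcal C_X$. Its values are powers of $W$ by spaces, so they lie in $\mathcal V$. By adjunction,
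$$\theta(f,\varphi,q_*W)\ \text{ is the map }\ \mathrm{Map}(B^q,W)\to\mathrm{Map}(A^q,W).\tag{$*$}$$

### Part 1

Both $M_S(X)$ and $M_S^{\mathrm{fib}}(X)$ are left Bousfield localizations of $M(X)$. By Lemma 2.1(b), each of (Fib) and (Rec) says that they coincide for all $X$. Equivalently, $\mathrm{Loc}_S(X)=\mathrm{Fun}(\mathcal C_X,\mathcal V)$ for all $X$.

If (F) holds and $G$ takes values in $\mathcal V$, then $\theta(f,\varphi,G)$ is a limit of equivalences, so $G\in\mathrm{Loc}_S(X)$. Conversely, if the two subcategories always agree, then $(*)$ gives (F).

### Part 2

A nonempty simplicial space has a vertex, so it receives a map from every simplicial space. We use this repeatedly.

**Assume (Inv).** We first claim that if $X'_0$ is a discrete simplicial set, then every $G:\mathcal C_{X'}\to\mathcal V$ with nonempty values lies in $\mathrm{Loc}_S(X')$.

Write $f\in S$ as $\coprod_if_i$, according to the components of $Q_f$. For nonempty $W\in\mathcal V$, the map $\mathrm{Map}(f,W)=\prod_i\mathrm{Map}(f_i,W)$ is an equivalence of nonempty spaces. Each factor is a retract of it, hence an equivalence. Any $\varphi:Q_f\to X'_0$ is constant on components, say with values $x_i$. Therefore $\theta(f,\varphi,G)=\prod_i\mathrm{Map}(f_i,G(x_i))$ is an equivalence. This proves the claim.

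Now fix $f$, $q$ and a nonempty $W\in\mathcal V$. Choose a Kan replacement $\varphi:Q_f\to K$. Put $X_n=K^{\Delta^n}$, and let $X'_n$ be the discrete set $K_n$. Then $X$ is a homotopically constant complete Segal space. The inclusion $g:X'\to X$ is a CSS equivalence, since it is the counit at $X$ of the Joyal–Tierney Quillen equivalence $p_1^*\dashv i_1^*$ [JT].

The functor $q_*W$ has nonempty values, so $g^*q_*W\in\mathrm{Loc}_S(X')$ by the claim. By (Inv), it is the restriction of an object of $\mathrm{Loc}_S(X)$. Since $\mathcal C_{X'}\to\mathcal C_X$ is an equivalence, that object is $q_*W$. Now $(*)$ gives (F°).

**Assume (F°).** If (F) holds, then (Inv) follows from Part 1 and Lemma 2.1(b).

Otherwise $\emptyset$ is $S$-local but not $f^q$-local for some $f$ and $q$. Then $A^q=\emptyset$, so $A$ misses the component $Q'$ of $q$ in $Q_f$. We claim that $\mathrm{Loc}_S(X)$ consists of the functors $G:\mathcal C_X\to\mathcal V$ whose values are all empty or all nonempty.

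- If all values are nonempty, then $G$ is local by (F°).
- Suppose all values are empty. For a member of $S$ with nonempty domain, both sides of $\theta$ are empty. A member with empty domain has empty codomain, because $\emptyset$ is $S$-local. So $G$ is local.
- Suppose $G(x)\ne\emptyset$ and $G(y)=\emptyset$. Let $\varphi$ send $Q'$ to $y$ and the other components to $x$. Then $\theta(f,\varphi,G)$ has empty source and nonempty target, so $G$ is not local.

This description is invariant under equivalences of $\mathcal C_X$, which proves (Inv).

### Part 3

**Assume (F) and (P).** The functor $-\times_XR$ is left Quillen on $M(X)$ [R, 3.9]. By Part 1, it suffices to show that it sends each $\underline A\to\underline B\to\{x\}\subset X$, with $f:A\to B$ in $S$, to a weak equivalence of $M_S(X)$.

The bisimplicial space $\{x\}\times_XR$ is homotopically constant in the base direction. It is therefore levelwise equivalent to $\underline W$, where $W=R_x$. The map in question is thus equivalent to $\underline{f\times W}$, placed over $x$. Mapping it into a fibrant $L$ gives $\mathrm{Map}(f\times W,L_x)$, which is an equivalence by (P).

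**Assume (Exp).** Over the point, $M_S=M_S^{\mathrm{fib}}$ presents $\mathcal V$. Taking $R$ to be a Reedy fibrant replacement of $\underline W$ gives (P).

Next let $X$ be constant with value $Q_f$. Factor $\{q\}\to X$ as a levelwise equivalence followed by a Reedy fibration $R\to X$ of bisimplicial spaces. Both $R$ and $X$ are homotopically constant, so this is a Reedy right fibration. By (Exp), the map
$$\underline A\times_XR\to\underline B\times_XR$$
is a weak equivalence in $M_S(X)$. It remains one in $M_S(*)$, because pushforward is left Quillen and all objects are cofibrant. It is levelwise equivalent to $\underline{f^q}$. Hence $f^q$ is an $S$-local equivalence, which is (F).

### Part 4

The object $\mathrm{Val}(L)$ lies over the space $X_0$. Conversely, every map $E\to K$ in $\mathcal E$ with $K$ a space arises in this way over a constant base. So (Tot) says that any such $E$ is local if and only if all its fibres are local. This depends only on $\mathcal V$.

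Suppose $|A|\simeq|B|\simeq *$. Then $\mathrm{Map}(B,E)\to\mathrm{Map}(A,E)$ is a map over $\mathrm{Map}(B,K)\simeq K\simeq\mathrm{Map}(A,K)$. Its fibre at $z\in K$ is $\mathrm{Map}(B,E_z)\to\mathrm{Map}(A,E_z)$. Hence (C) implies (Tot).

Conversely, assume (Tot). Taking $E=K$ shows that all spaces are local. Thus $|A|\to|B|$ is an equivalence for each $f:A\to B$ in $S$. For $b\in|B|$, let $f^{(b)}$ be the pullback of $f$ along $\{b\}\to|B|$. Since colimits are universal, these maps satisfy (C), and $f$ is their colimit. So an object local for all the $f^{(b)}$ is $S$-local.

Now let $W\in\mathcal V$, and let $E\to|B|$ correspond to the right Kan extension $b_*W$. By (Tot), both $E$ and $|B|$ are local. Hence $\mathrm{Map}_{/|B|}(f,E)$ is an equivalence. By adjunction this map is $\mathrm{Map}(f^{(b)},W)$. Thus $S$ and the set of all $f^{(b)}$, represented by monomorphisms, have the same local objects. ∎

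**Example 3.1.** Condition (D) implies (F). Indeed, $B\to Q_f$ factors in $\mathcal E$ through $|B|\simeq*$. So $f^q$ is the product of $f$ with a space, which is a colimit of copies of $f$.

Condition (F) also holds whenever every codomain $B$ is connected and levelwise discrete, since then $Q_f=*$. For example, $\{F(0)\to F(1)/\partial F(1)\}$ satisfies (F) but not (D).

Now add the maps $\partial F(m)\to F(m)$, $m\ge3$, to the Segal and completeness maps. The local objects are the ordinary categories. This set satisfies (F) and (P), so (Rec) and (Exp) hold. No set satisfying (C) has these local objects, since the space $S^2$ is not local.

**Example 3.2.** Let $S$ consist of the map of constant simplicial spaces $*\to S^1$. Then $Q_f=S^1$, and $f^q$ is $\mathbb Z\to *$. The two-point space is $S$-local but not $f^q$-local. So (F°) fails, and with it (Fib), (Rec), (Inv) and (Exp).

## 4. Exact invariance

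For an object $v$ of a presentable ∞-category and a space $K$, write $K\otimes v$ for the colimit of the constant $K$-diagram at $v$.

**Theorem 4.1.** Let $\mathcal W$ be a presentable ∞-category in which some mapping space is neither empty nor contractible. Let $g:\mathcal C\to\mathcal D$ be a functor of small ∞-categories. Then $g^*:\mathrm{Fun}(\mathcal D,\mathcal W)\to\mathrm{Fun}(\mathcal C,\mathcal W)$ is an equivalence if and only if both of the following hold.

1. $\mathrm{Map}(c,c')\otimes v\to\mathrm{Map}(gc,gc')\otimes v$ is an equivalence for all $c,c'\in\mathcal C$ and $v\in\mathcal W$.
2. Every object of $\mathcal D$ is a retract of some $gc$.

*Proof.* The functor $g^*$ is an equivalence exactly when it is conservative and its left adjoint $g_!$ is fully faithful.

Put $h_c=\mathrm{Map}(c,-)$. The functors $h_c\otimes v$ generate $\mathrm{Fun}(\mathcal C,\mathcal W)$ under colimits, and $g_!(h_c\otimes v)=h_{gc}\otimes v$. The unit at $h_c\otimes v$, evaluated at $c'$, is the map in (1). Since $g^*g_!$ preserves colimits, $g_!$ is fully faithful if and only if (1) holds.

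Condition (2) implies that $g^*$ is conservative, because equivalences are closed under retracts.

Conversely, suppose $d$ is not a retract of any $gc$. Let $N(e)\subset\mathrm{Map}(d,e)$ consist of the components of maps with no left inverse. If $\beta\alpha$ has a left inverse, so does $\alpha$. Hence $N$ is a subfunctor of $h_d$. By the choice of $d$, we have $g^*N=g^*h_d$.

Choose $v,w$ such that $Z=\mathrm{Map}(v,w)$ is neither empty nor contractible. The functor $g^*$ inverts $\iota:N\otimes v\to h_d\otimes v$. Write $h_d(d)=N(d)\sqcup U$, where $U$ contains the identity. Applying $\mathrm{Map}(-,w)$ to $\iota_d$ gives the projection
$$Z^{N(d)}\times Z^{U}\to Z^{N(d)}.$$
Its target is nonempty, and its fibre $Z^U$ has $Z$ as a retract. So $\iota$ is not an equivalence, and $g^*$ is not conservative. ∎

*Proof of Theorem B.* By Lemma 2.1(b), we must decide when restriction of $\mathcal V$-valued functors is an equivalence.

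For $W\in\mathcal V$, the space $W_k$ is the space of maps to $W$ from the localization of $F(k)$. Conversely, every mapping space of $\mathcal V$ is a limit of such spaces. So condition (1) of Theorem B is condition (1) of Theorem 4.1 for $\mathcal W=\mathcal V$. If $W$ is neither empty nor terminal, some $W_k$ is neither empty nor contractible, and Theorem 4.1 applies.

If $\mathcal V=\{\emptyset,*\}$, then $\mathrm{Fun}(\mathcal C,\mathcal V)$ is the lattice of up-sets of the poset reflection of $\mathcal C$. Its completely join-prime elements are the principal up-sets, and $g_!({\uparrow}c)={\uparrow}gc$. This gives the stated criterion. The case $\mathcal V=\{*\}$ is trivial. ∎

For Segal spaces and complete Segal spaces, every space occurs as some $W_0$, so condition (1) is full faithfulness. For ordinary categories (Example 3.1), the $W_k$ range over the 1-types. Condition (1) then asks only for equivalences on the fundamental groupoids of mapping spaces. For instance, $S^3\to *$ induces a Quillen equivalence in that case, although it is not a Morita equivalence.

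### Higher-categorical bases

Let $I$ be a small category with terminal object $t$, and put $\mathcal P=\mathrm{Fun}(I^{op},\mathcal S)$. For $W\in\mathcal P$, the *vertices* of a point of $W(i)$ are its restrictions along the maps $t\to i$. A *full subobject* of $W$ consists of all points whose vertices lie in a given set of components of $W(t)$.

Let $\mathcal W\subset\mathcal P$ be a full subcategory closed under retracts and full subobjects. The main example is $(\infty,n)$-categories, presented as $\Theta_n$-spaces or as $n$-fold complete Segal spaces.

A *Segal $\mathcal W$-category* is a Segal object $X$ in $\mathcal P$ with $X_0$ constant and all mapping objects $X(x,x')$ in $\mathcal W$. It gives a Segal space $X[i]$ for each $i\in I$. Let $\mathrm{LFib}_{\mathcal W}(X)$ be the ∞-category of maps $L\to X$ that are left fibrations at every $i$ and have fibres in $\mathcal W$. In the main example these are the $(\infty,n)$-coCartesian fibrations of [R3].

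**Theorem 4.2.** A map $g:X\to Y$ of Segal $\mathcal W$-categories induces an equivalence $g^*:\mathrm{LFib}_{\mathcal W}(Y)\to\mathrm{LFib}_{\mathcal W}(X)$ if and only if it is an equivalence on mapping objects and every object of $Y[t]$ is a retract of an object in the image.

*Proof.* Assume both conditions. Transporting retractions along $Y[t]\to Y[i]$ shows that each $g[i]$ is a Morita equivalence. By (K1) and Theorem 4.1, pullback along $g[i]$ is an equivalence on left fibrations. These equivalences commute with pullback along the structure maps indexed by $I$. So they induce an equivalence on $I^{op}$-diagrams of left fibrations. Every fibre of $L$ is a retract of a fibre of $g^*L$, so the conditions on fibres correspond.

Conversely, suppose $g^*$ is an equivalence. By the Yoneda lemma for Segal spaces [R1], applied levelwise, $X_{x/}$ corepresents $L\mapsto L_x(t)$. Similarly, $Y_{gx/}$ corepresents $L\mapsto(g^*L)_x(t)$. So the canonical map $X_{x/}\to g^*Y_{gx/}$ is an equivalence. Its fibres are the maps $X(x,x')\to Y(gx,gx')$.

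Suppose $y$ is not a retract of any $gx$. For each $z$, take the full subobject of $Y(y,z)$ on the morphisms with no left inverse in $Y[t]$. These subobjects lie in $\mathcal W$ and are stable under postcomposition. They therefore define a subobject $N\subset Y_{y/}$ in $\mathrm{LFib}_{\mathcal W}(Y)$. The inclusion misses $\mathrm{id}_y$ but is inverted by $g^*$, a contradiction. ∎

## 5. Proof of Theorem C

### No unmarked model over a simplex

Suppose $(\mathcal N,\Theta)$ is an unmarked model over $\Delta^n$, with $n\ge1$. Put $x=n-1$ and $y=n$, and let $E\subset\Delta^n$ be the edge from $x$ to $y$.

Let $\Pi$ be the nerve of the category $0\rightrightarrows1$, and let $\tau$ be its automorphism exchanging the two parallel arrows. All isomorphisms of $\Pi$ are identities, so equivalent functors into $\Pi$ are equal.

Define $G:\Delta^n\to\mathrm{Cat}_\infty$ by $G(i)=\emptyset$ for $i<x$ and $G(x\to y)=\mathrm{id}_\Pi$. Choose a fibrant $Y$ and an isomorphism $\Theta Y\cong G$. The fibres of $Y$ at $i<x$ are empty, so $Y$ lies over $E$. We obtain equivalences of quasi-categories
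$$\lambda_x:Y_x\to\Pi,\qquad\lambda_y:Y_y\to\Pi.$$
They are isofibrations, because $\Pi$ is the nerve of a category with no nonidentity isomorphisms. Hence they are trivial Kan fibrations. Call the image in $\Pi$ of a vertex of $Y$ its *label*.

*Step 1. For every endomorphism $\gamma$ of $Y$ over $\Delta^n$, there is a single $\kappa:\Pi\to\Pi$ with $\lambda_x\gamma_x=\kappa\lambda_x$ and $\lambda_y\gamma_y=\kappa\lambda_y$.*

Indeed, $\Theta\gamma$ gives an endomorphism of $G$. Its components at $x$ and $y$ agree by naturality.

*Step 2. The two endpoints of an edge of $Y$ over $x\to y$ have the same label.*

Such an edge is a section $e:E\to Y$ of $Y\to E$. So $E$ is a retract of $Y$ over $\Delta^n$, and is fibrant. Hence $\Theta E$ has contractible values at $x$ and $y$. The components of $\Theta e:\Theta E\to G$ at these vertices select the two labels, which agree by naturality.

*Step 3. We construct an endomorphism contradicting Step 1.*

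Let $A\subset Y_x$ be the disjoint union of the fibres of $\lambda_x$ over the two vertices of $\Pi$. On $A$ we have $\tau\lambda_x=\lambda_x$. Since $\lambda_x$ is a trivial fibration, there is $u:Y_x\to Y_x$ with
$$u|_A=\mathrm{id},\qquad\lambda_xu=\tau\lambda_x.$$

Let $Y'\subset Y$ be the simplicial subset of simplices whose face spanned by the vertices over $x$ is empty or lies in $A$. Suppose a simplex has a vertex over $y$. By Step 2, all its vertices over $x$ have the same label. A simplex of $\Pi$ with all vertices equal is constant, so the given simplex lies in $Y'$.

Thus $Y=Y_x\cup Y'$ and $Y_x\cap Y'=A$. The maps $u$ and $\mathrm{id}_{Y'}$ glue to an endomorphism $\gamma$ of $Y$ over $\Delta^n$. As $\lambda_x$ and $\lambda_y$ are surjective, Step 1 gives $\kappa=\tau$ and $\kappa=\mathrm{id}$. This contradiction proves Part 1. ∎

### An unmarked model over $X\times T$

Recall the coCartesian model structure on the category $\mathrm{sSet}^+_{/X}$ of marked simplicial sets over $X$ [HTT, 3.1.3.3, 3.1.3.7, 3.1.4.1, dualized]. It is combinatorial, and its cofibrations are the monomorphisms. Its fibrant objects are the coCartesian fibrations $W\to X$ with their coCartesian edges marked, written $W^\natural$.

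Let $\mathrm{Map}^\flat_X(Z,W^\natural)\subset\mathrm{Fun}_X(Z,W)$ be the full subcategory of maps preserving markings. The weak equivalences are the maps inducing equivalences on all $\mathrm{Map}^\flat_X(-,W^\natural)$. This model category presents $\mathrm{Fun}(X,\mathrm{Cat}_\infty)$, with fibres giving values and pullback giving restriction [HTT, §3.2].

Let $J$ be the nerve of the walking isomorphism. Its $m$-simplices are the words $w\in\{0,1\}^{m+1}$.

**Lemma 5.1.** Let $p:Z\to Z'$ be a map in $\mathrm{sSet}^+_{/X}$. Suppose its underlying map is a $J$-homotopy equivalence over $X$, and every marked edge of $Z'$ is the image of a marked edge of $Z$. Then $p$ is a weak equivalence.

*Proof.* Let $W\to X$ be a coCartesian fibration. By the first hypothesis, $p^*:\mathrm{Fun}_X(Z',W)\to\mathrm{Fun}_X(Z,W)$ is an equivalence. By the second, $h$ preserves markings if and only if $hp$ does.

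It remains to check that preserving markings is invariant under equivalence in $\mathrm{Fun}_X(Z,W)$. An equivalence $h\to h'$ gives, for each edge $e$, a square in $W$ with opposite sides $h(e)$ and $h'(e)$. The other two sides are equivalences in fibres, hence coCartesian. If $h(e)$ is coCartesian, then so is the diagonal, and therefore so is $h'(e)$ [HTT, 2.4.1.7, dualized]. ∎

**The complex $T$.** Let $T_m$ be the set of subsets $\Gamma\subset\{(i,j):0\le i<j\le m\}$. For $\alpha:[l]\to[m]$, put
$$\alpha^*\Gamma=\{(i,j):(\alpha i,\alpha j)\in\Gamma\}.$$
Then $T$ has one vertex and one nondegenerate edge $\varepsilon$. A map $Y\to T$ is the same as a set of nondegenerate edges of $Y$, namely those sent to $\varepsilon$. Such maps extend along every monomorphism, so $T$ is a contractible Kan complex.

**The adjunction.** Define
$$\Phi:\mathrm{sSet}_{/X\times T}\rightleftarrows\mathrm{sSet}^+_{/X}:\Psi$$
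as follows. The object $\Phi Y$ is $Y$ with the degenerate edges and the edges over $\varepsilon$ marked. The simplicial subset $\Psi Z\subset Z\times T$ consists of the pairs $(z,\Gamma)$ such that the edge $z|_{\{i,j\}}$ is marked for every $(i,j)\in\Gamma$.

A map $Y\to Z$ over $X$ preserves the markings of $\Phi Y$ exactly when the induced map $Y\to Z\times T$ lands in $\Psi Z$. Thus $\Phi$ is left adjoint to $\Psi$. It clearly preserves monomorphisms.

**Lemma 5.2.** The counit $\Phi\Psi Z\to Z$ is a weak equivalence for every $Z$.

*Proof.* The underlying map $(z,\Gamma)\mapsto z$ has the section $z\mapsto(z,\emptyset)$. Define $H:\Psi Z\times J\to\Psi Z$ by
$$H((z,\Gamma),w)=\big(z,\ \{(i,j)\in\Gamma:w_i=w_j=1\}\big).$$
This commutes with simplicial operators. It lands in $\Psi Z$ because it only shrinks $\Gamma$. It is a $J$-homotopy over $Z$ from $(z,\Gamma)\mapsto(z,\emptyset)$ to the identity. Finally, a marked edge $e$ of $Z$ is the image of the marked edge $(e,\varepsilon)$. So Lemma 5.1 applies. ∎

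**The model structure.** Call a map of $\mathrm{sSet}_{/X\times T}$ a weak equivalence if $\Phi$ sends it to one. We verify the hypotheses of Smith's recognition theorem [Be, Theorem 1.7], [HTT, §A.2.6], using the boundary inclusions over $X\times T$ as generating cofibrations.

- The weak equivalences satisfy two-out-of-three and are closed under retracts.
- They form an accessible, accessibly embedded subcategory of the arrow category. Indeed, they are the preimage, under a colimit-preserving functor, of the weak equivalences of a combinatorial model category.
- The monomorphisms that are weak equivalences are closed under pushout and transfinite composition, since $\Phi$ preserves colimits and monomorphisms.
- A map $p:Y'\to Y$ with the right lifting property against the generating cofibrations is a trivial Kan fibration. It is therefore a $J$-homotopy equivalence over $Y$. Degenerate edges lift to degenerate edges, and edges over $\varepsilon$ lift to edges over $\varepsilon$. By Lemma 5.1, $p$ is a weak equivalence.

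We obtain a combinatorial model structure $\mathcal N_X$ whose cofibrations are the monomorphisms. The functor $\Phi$ is left Quillen and reflects weak equivalences. By Lemma 5.2, a map $Y\to\Psi Z$ is a weak equivalence if and only if its adjunct $\Phi Y\to Z$ is one. So $\Phi\dashv\Psi$ is a Quillen equivalence. It is natural in $X$, because $\Phi\circ(g\times T)_!=g_!\circ\Phi$ for every map $g$ of simplicial sets.

**The fibres.** The projection $X\times T\to X$ is a trivial Kan fibration and is bijective on vertices. Define $\Theta$ as the composite
$$\mathrm{Ho}(\mathcal N_X)\simeq\mathrm{Ho}(\mathrm{sSet}^+_{/X})\simeq h\mathrm{Fun}(X,\mathrm{Cat}_\infty)\simeq h\mathrm{Fun}(X\times T,\mathrm{Cat}_\infty).$$

The left adjoint of the fibre functor at a vertex $x$ places a simplicial set $K$ over $x$. It preserves monomorphisms. Only degenerate edges are marked in $\Phi K$, so $\mathrm{Map}^\flat_X(\Phi K,W^\natural)=\mathrm{Fun}(K,W_x)$. This left adjoint therefore takes categorical equivalences to weak equivalences, and the fibre functor is right Quillen.

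Finally, the fibre of $\Psi(W^\natural)$ at $x$ is $W_x$, naturally in $W$. So the derived fibre functor is $\mathrm{ev}_x\circ\Theta$. This proves Part 2. ∎

By Theorem 4.1 with $\mathcal W=\mathrm{Cat}_\infty$, base change along $g\times T$ is a Quillen equivalence of these unmarked models exactly when $g$ induces a Morita equivalence of ∞-categories.
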